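# Weak logistic damping and boundedness in the fully parabolic Keller–Segel system on $\mathbb R^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fully parabolic Keller–Segel system with logistic source on $\mathbb R^d$, $d\ge3$, for bounded data of arbitrary size. The best known explicit condition for global boundedness is $\mu>d\chi/4$. For every relaxation time $\tau>0$ we lower the constant $d/4$ to $(d-2)/(d-1)$ if $d\le5$, and to $(1+\sqrt{d-1})/4$ if $d\ge5$. For $d=3$ and $\tau\ge1$ we show that $\mu\ge\chi/(4\tau^{1/4})$ suffices, which is below the parabolic–elliptic threshold $\chi/3$. In dimensions three and four, every $\mu>0$ suffices once $\tau$ exceeds a value depending only on $\mu/\chi$.

## 1. Introduction

Let $d\ge3$, $\chi,\tau,\mu>0$ and $\lambda\ge0$. Consider

$$
n_t=\Delta n-\chi\nabla\cdot(n\nabla c)+\lambda n-\mu n^2,\qquad \tau c_t=\Delta c-c+n\quad\text{in }\mathbb R^d\times(0,\infty),\tag{1.1}
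$$

with nonnegative data $n_0\in L^\infty(\mathbb R^d)$ and $c_0\in W^{1,\infty}(\mathbb R^d)$. We say that **boundedness holds** if, for all such data, the unique nonnegative classical solution (see Section 2) is global and

$$
\sup_{t>0}\big(\|n(t)\|_{L^\infty}+\|c(t)\|_{W^{1,\infty}}\big)\le C,
$$

where $C$ depends only on $d,\chi,\tau,\lambda,\mu$, $\|n_0\|_{L^\infty}$ and $\|c_0\|_{W^{1,\infty}}$.

### Known results

Nie and Zheng [8] proved that boundedness holds if $\mu$ is sufficiently large, answering a question of Winkler [13]. The best quantitative conditions known to us are of two kinds.

* **The explicit condition $\mu>d\chi/4$.** For $\tau=1$ it is due to Winkler [13]; see Shen and Xue [9] for $\mathbb R^d$. In 2026 Jiang [4] extended it to every $\tau>0$ on bounded convex domains.

* **A maximal regularity condition.** Hassan, Shen and Zhang [3] proved global boundedness on $\mathbb R^d$, for every $\tau>0$, if
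$$
\mu>\chi\inf_{p>d/2}\frac{p-1}{p}\,\mathcal C_{p+1,d}.\tag{1.2}
$$
Here $\mathcal C_{q,d}$ is the non-explicit constant in the $L^q$ maximal regularity estimate for the signal equation. See [14] for bounded domains. For $d\le2$ every $\mu>0$ suffices [3].

In the parabolic–elliptic case $\tau=0$, the condition $\mu>(d-2)\chi/d$ suffices [11, 3]. Liu, Wang and Zhou [7] showed that the constant $1/3$ is sharp in $\mathbb R^3$: with $\lambda=0$ and $-\Delta c=n$, blow-up occurs for every $\mu<\chi/3$. For $\tau>0$ and small $\mu$, global weak solutions are known on bounded domains [6, 14]. Whether blow-up can occur is listed as open in [10].

### New results

Set

$$
\kappa_d=\frac{d-2}{d-1}\quad(3\le d\le5),\qquad \kappa_d=\frac{1+\sqrt{d-1}}4\quad(d\ge5).
$$

The two formulas agree at $d=5$.

**Theorem 1.** *For every $d\ge3$ and every $\tau>0$, boundedness holds if $\mu>\kappa_d\chi$.*

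**Theorem 2.** *Let $d\ge3$ and $\omega:=\frac{d\tau}{d-2}-1>0$. Boundedness holds if some $K\in(0,\mu/\chi]$ satisfies*

$$
(1+2K\omega)^{1+4/d}>1+\omega+2K\omega+K\omega^2.\tag{1.3}
$$

*In particular, it holds in each of the following cases:*

* *(a) $d=3$, $\tau\ge1$ and $\mu\ge\dfrac{\chi}{4\tau^{1/4}}$;*
* *(b) $d=4$, $\tau\ge1$ and $\mu\ge\frac25\chi$;*
* *(c) $\tau=1$, and either $d=5$, $\mu\ge0.53\chi$, or $d=6$, $\mu\ge0.66\chi$.*

**Theorem 3.** *Let $d=4$. For every $\varepsilon>0$ there is $\tau_0$, depending only on $\varepsilon$, such that boundedness holds if $\mu\ge\varepsilon\chi$ and $\tau\ge\tau_0$.*

The resulting thresholds for $\mu/\chi$ compare as follows.

| $d$ | 3 | 4 | 5 | 6 | 10 | 101 |
|---|---|---|---|---|---|---|
| known explicit bound $d/4$ | 0.75 | 1 | 1.25 | 1.5 | 2.5 | 25.25 |
| Theorem 1, all $\tau$ | 1/2 | 2/3 | 3/4 | 0.81 | 1 | 2.75 |
| Theorem 2, $\tau=1$ | 1/4 | 2/5 | 0.53 | 0.66 | | |
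| Theorems 2 and 3, $\tau\to\infty$ | 0 | 0 | | | | |

Thus, in dimensions three and four, arbitrarily weak damping prevents blow-up for all data when $\tau$ is large. Large $\tau$ is known to favour global existence in the undamped system [1], but there the required $\tau$ depends on the data.

**Comparison with (1.2).** By scaling, $\mathcal C_{q,d}$ is at least the norm $m_{q,d}$ of $\Delta(\partial_t-\Delta)^{-1}$ on $L^q(\mathbb R^{d+1})$. The modulus of its symbol has supremum $1$, so $m_{q,d}\ge1$. Hence (1.2) always requires $\mu>(d-2)\chi/d$. Theorem 2(a)–(c) and Theorem 3 go strictly below this value.

Moreover, $m_{q,d}\ge m_{q,1}\gtrsim q$ for $q\ge2$. The first inequality follows by testing with functions that vary slowly in $x_2,\dots,x_d$. For the second, the one-dimensional operator maps the indicator of $\{x^2<-t<1\}$ to a function of modulus $\gtrsim\log(1/t)$ on $\{4x^2<t<1/2\}$. So the threshold in (1.2) grows at least linearly in $d$, whereas $\kappa_d\sim\sqrt d/4$.

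**Limitations.** We do not claim that our constants are optimal. The value of $\mathcal C_{q,d}$ is unknown, so (1.2) may still be the better condition in some low-dimensional cases, for instance for $d=3$ and small $\tau$.

We do not expect Theorem 3 to extend to $d\ge5$. In those dimensions, if $\mu<\frac{d-4}{d-2}\chi$, the system without the terms $\lambda n$ and $-c$ has, for every $\tau$, the singular steady state
$$n=A|x|^{-2},\qquad c=-\frac{A}{d-2}\log|x|,\qquad A=\frac{2(d-2)(d-4)}{(d-4)\chi-(d-2)\mu}.$$

### Method

Instead of estimating powers of $n$, we test the first equation with a concentrated weight $\varphi$. The chemotactic term $\chi\int n\nabla c\cdot\nabla\varphi$ and the damping $\mu\int n^2\varphi$ are then both quadratic forms in the solution of the *linear* signal equation. They can be compared by explicit Hilbert space computations. The outcome is a subcritical Morrey estimate for $n^2$, which implies boundedness.

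We borrow several classical ideas: weighted $L^2$ inequalities with explicit constants as a route to regularity (see Koshelev [5]), Widman's hole filling [12], and the similarity variables of Giga and Kohn [2]. We also use Winkler's combination of $n$ and $|\nabla c|^2$ [13] and the uniformly local viewpoint of [8, 3].

## 2. Preliminaries

Let $G_s(x)=(4\pi s)^{-d/2}e^{-|x|^2/(4s)}$. We use the standard local theory, obtained by a contraction argument for the Duhamel formulation in $L^\infty(0,T;L^\infty\times W^{1,\infty})$; compare [8, §2] and [3, §2]. It gives a unique maximal solution in this class, on an interval $[0,T_{\max})$, with the following properties.

* It is nonnegative and attains its data in the weak-$*$ sense.
* It is smooth for $t>0$, with all derivatives bounded on $\mathbb R^d\times I$ for compact $I\subset(0,T_{\max})$.
* On a short initial interval, determined by the norms of the data, its norm is controlled by those norms.
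* If $T_{\max}<\infty$, then $\|n(t)\|_{L^\infty}+\|c(t)\|_{W^{1,\infty}}$ is unbounded.

Restarting at a small positive time, we may assume that all derivatives are bounded on $\mathbb R^d\times[0,T]$ for every $T<T_{\max}$.

Constants $C$ may depend on the parameters and on $\|n_0\|_{L^\infty}$ and $\|c_0\|_{W^{1,\infty}}$. They never depend on centres, radii or times. We set $n=0$ for $t<0$ and write

$$
Q_r(x_0,t_0)=B_r(x_0)\times\big(\max\{0,t_0-r^2\},\,t_0\big).
$$

The signal equation gives

$$
\nabla c(t)=e^{-t/\tau}G_{t/\tau}*\nabla c_0+\int_0^\infty e^{-s}\,\nabla G_s*n(t-\tau s)\,ds.\tag{2.1}
$$

**Lemma 2.1.** *For every $\mu>0$, all $x_0\in\mathbb R^d$ and all $t_0<T_{\max}$,*

$$
\int_{B_1(x_0)}\big(n+|\nabla c|^2\big)(t_0)\,dx+\iint_{Q_1(x_0,t_0)}n^2\le C.
$$

*Proof.* Let $\epsilon=\min\{1,\mu/(2\chi)\}$ and $g=\exp(-\epsilon\sqrt{1+|x-x_0|^2})$. Then $|\nabla g|\le\epsilon g$ and $\Delta g\le g$. Hence

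$$
\frac d{dt}\int gn\le(\lambda+1)\int gn+\frac\mu4\int g\,(n^2+|\nabla c|^2)-\mu\int gn^2 .
$$

Using $-2(q+n)(q+e)\le n^2+e^2$ with $q=\Delta c$ and $e=\nabla g\cdot\nabla c/g$, we also get

$$
\tau\frac d{dt}\int g|\nabla c|^2+2\int g|\nabla c|^2=-2\int(\Delta c+n)(g\Delta c+\nabla g\cdot\nabla c)\le\int g\,(n^2+|\nabla c|^2).
$$

Therefore $U=\int g\,(n+\frac{\mu\tau}2|\nabla c|^2)$ satisfies $U'+\frac1{2\tau}U+\frac\mu8\int gn^2\le C$. Both bounds follow. ∎

**Lemma 2.2.** *Suppose that, for some $\gamma\in(0,1)$,*

$$
\iint_{Q_r(x_0,t_0)}n^2\le Cr^{d-2+2\gamma}\qquad(x_0\in\mathbb R^d,\ t_0<T_{\max},\ 0<r\le1).\tag{2.2}
$$

*Then $T_{\max}=\infty$ and $\sup_{t>0}(\|n(t)\|_{L^\infty}+\|c(t)\|_{W^{1,\infty}})\le C$.*

*Proof.* By Cauchy–Schwarz, $\iint_{Q_r}n\le Cr^{d+\gamma}$. For $r^2/4\le s\le r^2$ we have $G_{2s}(y)\le Cr^{-d}e^{-|y|^2/(8r^2)}$. Covering by cylinders of radius $r$ therefore gives

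$$
\int_{r^2/4}^{r^2}\big(G_{2s}*n(t-\theta s)\big)(x)\,ds\le Cr^\gamma\qquad(\theta\in\{1,\tau\},\ 0<r\le1).\tag{2.3}
$$

Fix $T<T_{\max}$, and let $S$ and $V$ be the suprema of $n$ and $|\nabla c|$ over $\mathbb R^d\times[0,T]$. Let $\rho\in(0,1]$. In (2.1) we use $|\nabla G_s|\le Cs^{-1/2}G_{2s}$ and split the integral in three.

* The range $s\le\rho^2$ contributes at most $C\rho S$.
* The range $\rho^2\le s\le1$ contributes at most $C/\rho$, by (2.3) with dyadic $r$.
* The range $s\ge1$ contributes at most $C$, by Lemma 2.1 and the exponential decay of the kernel in space and time.

Choosing $\rho=(1+S)^{-1/2}$ gives $V\le C(1+S)^{1/2}$.

Since $\lambda n-\mu n^2\le C$, Duhamel's formula on $[t-s,t]$ gives

$$
n(t)\le G_s*n(t-s)+C\sqrt s\,VS+Cs\qquad(0<s\le t\le T).
$$

If $t\ge r^2$, average this over $s\in[r^2/4,r^2]$ and use (2.3). If $t<r^2$, take $s=t$. We obtain $S\le Cr^{\gamma-2}+C_1rVS$ for all $r\le1$. The choice $r=(1+2C_1V)^{-1}$ yields

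$$
S\le C(1+V)^{2-\gamma}\le C(1+S)^{1-\gamma/2}.
$$

Thus $S+V\le C$, independently of $T$. Finally, $0\le c\le\max\{\|c_0\|_{L^\infty},S\}$. ∎

It remains to prove (2.2) under the hypotheses of each theorem.

## 3. The Newtonian weight: proof of Theorem 1

In this section we write

$$
a=d-2,\qquad b=\min\{a,\,1+\sqrt{d-1}\}\ge1,\qquad\kappa=\kappa_d .
$$

These numbers satisfy

$$
b\le4\kappa,\qquad(a+b)^2=4\kappa\,b\,(a+1).\tag{3.1}
$$

Indeed, for $d\le5$ we have $b=a\le3$ and $\kappa=a/(a+1)$. For $d\ge5$ we have $4\kappa=b$, $(b-1)^2=a+1$ and $a+b=b(b-1)$.

### 3.1 A weighted inequality

Let $r=|x|$, $\Gamma=r^{-a}$, $\langle f,g\rangle=\int\Gamma fg\,dx$ and $\|f\|^2=\langle f,f\rangle$. For $v\in C_c^\infty(\mathbb R^d)$, let $\bar v(r)$ be its spherical mean and $v^\perp=v-\bar v$. Define

$$
Hv=\frac{\nabla\Gamma\cdot\nabla v}{\Gamma}=-\frac ar\,v_r,\qquad Mv=-b\,(\Delta v+Hv)-a(b-1)\frac{v^\perp}{r^2}.
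$$

Both are $O(1/r)$ at the origin. Since $\Delta v+Hv=\Gamma^{-1}\nabla\cdot(\Gamma\nabla v)$, for $w\in C_c^\infty$ we have

$$
\langle Mv,w\rangle=b\int\Gamma\,\nabla v\cdot\nabla w-a(b-1)\int\Gamma\,\frac{v^\perp w^\perp}{r^2}.\tag{3.2}
$$

So $M$ is symmetric. Put $E(v)=\langle Mv,v\rangle$. The first nonzero eigenvalue of $-\Delta_{S^{d-1}}$ is $d-1>a$, and therefore

$$
\int\Gamma|\nabla v|^2\le E(v)\le b\int\Gamma|\nabla v|^2.\tag{3.3}
$$

**Lemma 3.1.** *For every $v\in C_c^\infty(\mathbb R^d)$,*

$$
\|(M+H)v\|^2\le4\kappa\,\langle-\Delta v,Mv\rangle .
$$

*Proof.* The operators $\Delta$, $H$ and $M$ preserve the orthogonal splitting $v=\bar v+v^\perp$, so we treat the two parts separately. Write $x=e^\varrho\vartheta$ with $\vartheta\in S^{d-1}$, and let a prime denote $\partial_\varrho$. Then

$$
\langle F_1,F_2\rangle=\iint(rF_1)(rF_2)\,d\varrho\,d\vartheta .
$$

Let $|\cdot|_2$ be the norm of $L^2(d\varrho\,d\vartheta)$.

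*Radial part.* Put $g=-v_r$, which is $O(r)$ at the origin. Then

$$
-r\Delta v=g'+(a+1)g,\qquad rHv=ag,\qquad rMv=b(g'+g).
$$

Since $\iint gg'=0$,

$$
\|(M+H)v\|^2=b^2|g'|_2^2+(a+b)^2|g|_2^2,\qquad\langle-\Delta v,Mv\rangle=b|g'|_2^2+b(a+1)|g|_2^2 .
$$

The claim follows from (3.1).

*Part with zero spherical means.* Put $v=rf$, $\Lambda=-\Delta_{S^{d-1}}-(d-1)$ and $X=\Lambda f-f''$. The operator $\Lambda$ is nonnegative on functions of mean zero. Direct computation gives

$$
-r\Delta v=X-d\,f',\qquad rHv=-a(f+f'),\qquad rMv=bX-2bf'+af .
$$

As $\varrho\to-\infty$ we have $f=\nabla v(0)\cdot\vartheta+O(e^\varrho)$, and the expansion may be differentiated. The leading term is annihilated by $\Lambda$, so $f'$, $f''$ and $\Lambda f$ are $O(e^\varrho)$. Integration by parts gives

$$
\iint Xf'=0,\qquad\iint Xf=\iint\big(f\Lambda f+f'^2\big)\ge0,\qquad\iint ff'=-\frac12\int_{S^{d-1}}(\nabla v(0)\cdot\vartheta)^2\le0 .
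$$

Consequently

$$
\|(M+H)v\|^2=b^2|X|_2^2+(a+2b)^2|f'|_2^2,\qquad\langle-\Delta v,Mv\rangle\ge b|X|_2^2+2bd\,|f'|_2^2 .
$$

By (3.1) we have $b^2\le4\kappa b$ and

$$
4\kappa\cdot2bd=8\kappa b(a+1)+8\kappa b\ge2(a+b)^2+2b^2\ge(a+2b)^2 .
$$

This proves the lemma. ∎

### 3.2 A local energy inequality

Assume $\mu>\kappa\chi$. Fix a centre, which we translate to the origin, and a radius $R>0$. Let $\zeta(x)=\zeta_1(x/R)$, where $\zeta_1\in C_c^\infty(B_2)$ is radial, $0\le\zeta_1\le1$, and $\zeta_1=1$ on $B_1$. Define

$$
z=n+|\nabla c|^2,\qquad m(t)=\frac{\int\zeta^2c}{\int\zeta^2},\qquad v=\zeta\,(c-m),
$$

$$
W_R=\int\Gamma\zeta^2n+\frac{\chi\tau}2E(v),\qquad P=\|\zeta n\|^2,\qquad Z=R^{-d}\int_{B_{2R}}z .
$$

Poincaré's inequality $\int_{B_{2R}}|c-m|^2\le CR^2\int_{B_{2R}}|\nabla c|^2$ and (3.3) give

$$
C^{-1}\int_{B_R}\Gamma z\le W_R\le C\int_{B_{2R}}\Gamma z .\tag{3.4}
$$

In particular, $W_R(0)\le CR^2$.

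**Lemma 3.2.** *With $\delta=(\mu-\kappa\chi)/2$,*

$$
W_R'+\frac2\tau W_R+\delta P\le CZ+CR^2.\tag{3.5}
$$

*Proof.* The function $v$ solves $\tau v_t+v-\Delta v=\zeta n+F-\ell\zeta$, where

$$
F=-2\nabla\zeta\cdot\nabla c-(c-m)\Delta\zeta,\qquad\ell=\tau m'+m=\frac{\int\zeta^2n-\int\nabla(\zeta^2)\cdot\nabla c}{\int\zeta^2}.
$$

The functions $F$ and $\nabla\zeta$ are supported where $R\le r\le2R$. Poincaré's inequality and Cauchy–Schwarz therefore give

$$
\|F\|^2+|\langle F,Hv\rangle|\le CZ,\qquad|\ell|\le\frac CR\big(\sqrt P+\sqrt Z\big).
$$

Since $\zeta^\perp=0$, (3.2) gives $|\langle\zeta,Mv\rangle|=b\,|\int\Gamma\nabla\zeta\cdot\nabla v|\le CR\sqrt Z$. Pairing the equation for $v$ with $Mv$, we obtain

$$
\frac\tau2\frac d{dt}E(v)+E(v)+\langle-\Delta v,Mv\rangle\le\langle\zeta n+F,Mv\rangle+C\big(\sqrt{PZ}+Z\big).\tag{3.6}
$$

Next test the equation for $n$ with $\Gamma\zeta^2$. In the sense of distributions, $\Delta(\Gamma\zeta^2)\le CR^{-d}\mathbf 1_{B_{2R}}$. Also

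$$
\int n\nabla c\cdot\nabla(\Gamma\zeta^2)=\langle\zeta n,Hv\rangle+\big\langle\zeta n,\;2\nabla\zeta\cdot\nabla c-(c-m)H\zeta\big\rangle,
$$

and the last term is at most $C\sqrt{PZ}$. Since $\int\Gamma\zeta^2n\le CR\sqrt P$, we get

$$
\Big(\frac d{dt}+\frac2\tau\Big)\int\Gamma\zeta^2n+\mu P\le\chi\langle\zeta n+F,Hv\rangle+C\big(\sqrt{PZ}+Z+R\sqrt P\big).\tag{3.7}
$$

By Lemma 3.1 and Young's inequality,

$$
\langle\zeta n+F,(M+H)v\rangle-\langle-\Delta v,Mv\rangle\le\kappa\|\zeta n+F\|^2\le\kappa P+C\big(\sqrt{PZ}+Z\big).
$$

Add $\chi$ times (3.6) to (3.7), insert this bound, and apply Young's inequality once more. This gives (3.5). ∎

For $R=4$, Lemma 2.1 gives $Z\le C$. Then (3.5) and (3.4) yield, for every centre,

$$
\sup_{t<T_{\max}}\int_{B_4}\Gamma z\le C.\tag{3.8}
$$

This bound is critical for the parabolic scaling. We now gain a power of the radius.

### 3.3 Hole filling

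**Lemma 3.3.** *There is a function $\psi(x,s)$, $s>0$, with $0\le\psi\le C\Gamma$ and $|\nabla\psi|\le Cr^{1-d}$, such that for both $D=1$ and $D=1/\tau$,*

$$
-\psi_s+D\Delta\psi\le-\frac{\Gamma}{C(r^2+s)}
$$

*in the sense of distributions.*

*Proof.* Let $D_0=\frac12\min\{1,1/\tau\}$, and put

$$
\psi_1=\int_0^{D_0}\!\!\int_{\sigma s}^\infty G_\theta(x)\,d\theta\,d\sigma,\qquad\psi_2=\frac{s}{(r^2+s)^{d/2}} .
$$

Both satisfy the stated size and gradient bounds. We have

$$
(-\partial_s+D\Delta)\psi_2\le-(r^2+s)^{-d/2}\Big(1-\frac{Cs}{r^2+s}\Big).
$$

For a large fixed $L$, the right side is at most $-\Gamma/(C(r^2+s))$ where $r^2\ge Ls$. It is at most $C\Gamma/s$ everywhere. On the other hand,

$$
(-\partial_s+D\Delta)\psi_1=-\int_0^{D_0}(D-\sigma)\,G_{\sigma s}\,d\sigma\le-\frac{D_0\,\Gamma}{s}\int_0^{D_0s/r^2}G_\theta(e_1)\,d\theta ,
$$

where $e_1$ is a unit vector. This is negative everywhere, and at most $-\Gamma/(Cs)$ where $r^2\le Ls$. Take $\psi=\psi_1+\epsilon\psi_2$ with $\epsilon$ small. ∎

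Fix $t_0<T_{\max}$. Write $s=t_0-t$ and $Q_R=Q_R(0,t_0)$, and set

$$
I(R)=\iint_{Q_R}\frac{\Gamma z}{r^2+s},\qquad J(R)=R^{-2}\iint_{Q_R}\Gamma z\le2I(R).
$$

These are finite because $z$ is bounded up to time $t_0$. Let $\eta(t)\in[0,1]$ equal $1$ for $s\le R^2$ and $0$ for $s\ge4R^2$, with $|\eta'|\le CR^{-2}$. Multiply (3.5) by $\eta$ and integrate over $(0,t_0)$. By (3.4),

$$
\iint_{Q_R}\Gamma n^2\le CJ(2R)+CR^2\qquad(R\le2).\tag{3.9}
$$

We also use the pointwise identity of [13]:

$$
\partial_t\Big(n+\frac{\chi\tau}2|\nabla c|^2\Big)-\Delta\Big(n+\frac\chi2|\nabla c|^2\Big)=-\chi|\nabla^2c|^2-\chi|\nabla c|^2-\chi n\Delta c+\lambda n-\mu n^2 .
$$

Its right side is at most $C(n^2+1)$. Test it with $\psi\zeta\eta$ on $(0,t_0-\epsilon)$ and let $\epsilon\to0$. Apply Lemma 3.3 with $D=1$ to the term $n$, and with $D=1/\tau$ to the term $\frac{\chi\tau}2|\nabla c|^2$. Derivatives of the cutoffs contribute at most $CJ(2R)$, and the initial data contribute at most $CR^2$. Together with (3.9), this gives

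$$
I(R)\le CJ(2R)+C\iint_{Q_{2R}}\Gamma n^2+CR^2\le CJ(4R)+CR^2\qquad(R\le1).\tag{3.10}
$$

In particular $I(1)\le C$, by (3.8).

Let $\theta\in(0,1)$ and $R\le1/4$. We have $r^2+s\le2\theta^2R^2$ on $Q_{\theta R}$ and $r^2+s\le32R^2$ on $Q_{4R}$. Splitting $J(4R)$ accordingly, (3.10) gives

$$
I(\theta R)\le C_1\theta^2I(\theta R)+C_1\big(I(4R)-I(\theta R)\big)+CR^2,
$$

with $C_1$ independent of $\theta$. Fix $\theta$ with $C_1\theta^2\le\frac12$. Then

$$
I(\theta R)\le\frac{C_1}{C_1+1/2}\,I(4R)+CR^2 .
$$

Iteration yields $I(R)\le CR^{2\gamma}$ for $R\le1$ and some $\gamma\in(0,1)$. By (3.9),

$$
\iint_{Q_R}n^2\le R^{d-2}\iint_{Q_R}\Gamma n^2\le CR^{d-2+2\gamma}\qquad(R\le\tfrac12).
$$

Lemma 2.1 covers $\frac12\le R\le1$. So (2.2) holds, and Theorem 1 follows from Lemma 2.2. ∎

## 4. A Gaussian weight: proof of Theorem 2

### 4.1 An inequality for Hermite expansions

In this section $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2$ of the standard Gaussian measure on $\mathbb R^d$. Let $\mathcal L=-\Delta+y\cdot\nabla$. Let $\mathcal H_k$ be its eigenspace with eigenvalue $k=0,1,2,\dots$, and let $f_k$ denote the projection of $f$ onto $\mathcal H_k$. For $v$ in the domain of $\mathcal L$, put

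$$
u_k=kv_k,\qquad D_k=(\Delta v)_k=\Delta v_{k+2}.
$$

Then $(y\cdot\nabla v)_k=u_k+D_k$ and $\|\nabla v\|^2=\sum k\|v_k\|^2$. We claim that

$$
\|D_k\|^2\le a_k\|u_{k+2}\|^2,\qquad a_k=\frac{k+d}{k+2}.\tag{4.1}
$$

The adjoint of $\partial_i$ is $\partial_i^*=y_i-\partial_i$, and $[\partial_i,\partial_j^*]=\delta_{ij}$. Hence $[\Delta,\Delta^*]=4\mathcal L+2d$, so that

$$
\|\Delta^*g\|^2=\|\Delta g\|^2+(4k+2d)\|g\|^2\qquad(g\in\mathcal H_k).
$$

Let $p_k$ be the squared norm of $\Delta:\mathcal H_{k+2}\to\mathcal H_k$, with $p_{-2}=p_{-1}=0$. Then $p_k\le p_{k-2}+4k+2d$. By induction $p_k\le(k+2)(k+d)$, which is (4.1).

**Lemma 4.1.** *Let $K,\omega>0$ satisfy (1.3). There are $\delta>0$ and a bounded sequence $b_k\ge0$ such that, for all $v$ as above and all $N\in L^2$,*

$$
\sum_{k\ge0}\Big[b_k\big(u_k,\,N_k-(1+\omega)u_k-\omega D_k\big)-(N_k,\,u_k+D_k)\Big]\le K\|N\|^2-\delta\|\mathcal Lv\|^2 .
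$$

*Proof.* Put $Y=1+2K\omega$ and $\beta=\omega(1+K\omega)$. Then $Y^2=1+4K\beta$, and (1.3) reads $Y+\beta<Y^{1+4/d}$.

*Step 1: a scalar inequality.* Let $\theta\ge1/(4K)$. We show that there is $b\in[0,Y+2K]$ such that, for all real $N,u,D$,

$$
KN^2+N(u+D)+\theta D^2-bu\big(N-(1+\omega)u-\omega D\big)\ge\frac{(Y+\beta)\,\theta}{\theta+\beta}\,u^2 .\tag{4.2}
$$

Fix $u$. The function $q(N,D)=KN^2+N(u+D)+\theta D^2$ is convex, because $4K\theta\ge1$. On the line $N=(1+\omega)u+\omega D$ it equals

$$
(Y+\beta+K)u^2+2\xi uD+(\beta+\theta)D^2,\qquad\xi=\beta+Y/2 .
$$

Note that $\xi^2-(Y+\beta+K)\beta=\frac14$. The minimum on the line is attained at $D=-\xi u/(\beta+\theta)$, and it equals

$$
\frac{(Y+\beta+K)\theta-\frac14}{\theta+\beta}\,u^2\ge\frac{(Y+\beta)\theta}{\theta+\beta}\,u^2 .
$$

The Lagrange multiplier at this point is $\partial_Nq=2KN+u+D=bu$, where

$$
b=Y+2K-\frac{Y\xi}{\beta+\theta}.
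$$

With this $b$, the left side of (4.2) is a convex function of $(N,D)$ with a critical point at the constrained minimiser. This proves (4.2). Since $4K(\beta+\theta)\ge Y^2$ and $4K\xi=Y^2+2KY-1$, we have $1/Y\le b\le Y+2K$.

*Step 2: choice of $\theta_k$.* By (1.3), $\big(1-\frac{\beta}{Y+\beta}\big)^{-d/2}<Y^2$. So we can choose $\alpha\in(\beta,Y+\beta)$ such that $\rho=\beta/\alpha$ satisfies $(1-\rho)^{-d/2}\le Y^2$. Define

$$
z_k=\sum_{j\ge1}\rho^j\,a_ka_{k+2}\cdots a_{k+2j-2},\qquad\text{so that}\qquad z_k=\rho a_k(1+z_{k+2}).
$$

The sequence $a_k$ is decreasing, and $a_{2i}=(i+d/2)/(i+1)$. The binomial series gives

$$
0<z_k\le z_0=(1-\rho)^{-d/2}-1\le Y^2-1=4K\beta .
$$

Thus $\theta_k=\beta/z_k$ satisfies $\theta_k\ge1/(4K)$, and

$$
a_k\theta_k=\frac{\alpha}{1+z_{k+2}},\qquad\frac{(Y+\beta)\theta_k}{\theta_k+\beta}=\frac{Y+\beta}{1+z_k}.
$$

Let $b_k$ be the number that Step 1 assigns to $\theta_k$. Apply (4.2) pointwise to $N_k,u_k,D_k$, integrate, and use (4.1). The sum in the lemma is then at most

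$$
K\|N\|^2+\sum_{k\ge0}\Big[\frac{\alpha\|u_{k+2}\|^2}{1+z_{k+2}}-\frac{(Y+\beta)\|u_k\|^2}{1+z_k}\Big]\le K\|N\|^2-\frac{Y+\beta-\alpha}{Y^2}\sum_{k\ge0}\|u_k\|^2 .
$$

Since $\sum\|u_k\|^2=\|\mathcal Lv\|^2$, the lemma follows. ∎

### 4.2 The Morrey estimate

Condition (1.3) is open. After decreasing $K$ and $\omega$ slightly, we may assume that it holds with

$$
K<\frac\mu\chi,\qquad\omega=\nu\tau-1>0,\qquad1<\nu<\frac d{d-2}.
$$

Fix $x_0\in\mathbb R^d$ and $t_0>0$. For $0\le t<\min\{t_0,T_{\max}\}$ put

$$
s=t_0-t,\qquad y=\frac{x-x_0}{\sqrt{2\nu s}},\qquad v(y,t)=c(x,t),\qquad N(y,t)=2\nu s\,n(x,t).
$$

The measure $G_{\nu s}(x-x_0)\,dx$ is the standard Gaussian measure in $y$. Let

$$
m(t)=(N,1)=2\nu s\int n\,G_{\nu s}(x-x_0)\,dx .
$$

We have $(\partial_t+\Delta)G_{\nu s}=(1-\nu)\Delta G_{\nu s}\le\frac{(\nu-1)d}{2\nu s}G_{\nu s}$. The equation for $n$ therefore gives

$$
2\nu s\,m'\le-\delta_0m+2\nu\lambda s\,m-\chi\,(N,y\cdot\nabla v)-\mu\|N\|^2,\tag{4.3}
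$$

where $\delta_0=d-(d-2)\nu>0$. The signal equation becomes

$$
2\nu s\,(\tau v_t+v)+(1+\omega)\mathcal Lv+\omega\Delta v=N .
$$

Take $b_k$ from Lemma 4.1 and set $\mathcal E=\sum_kb_kk\|v_k\|^2$. Then $0\le\mathcal E\le C\|\nabla v\|^2\le C\|\mathcal Lv\|^2$. The function $\mathcal E$ is differentiable, since $v$ is $C^1$ in time with values in the Gaussian space $H^1$. Pairing the signal equation with $\sum b_ku_k$ gives

$$
\nu s\,(\tau\mathcal E'+2\mathcal E)=\sum_kb_k\big(u_k,\,N_k-(1+\omega)u_k-\omega D_k\big).\tag{4.4}
$$

Let $U=m+\frac{\chi\tau}2\mathcal E\ge0$. Add $\chi$ times (4.4) to (4.3) and apply Lemma 4.1:

$$
2\nu s\Big(U'+\frac2\tau U\Big)+\delta_0m+\chi\delta\|\mathcal Lv\|^2+(\mu-K\chi)\|N\|^2\le Cs\,m\le Cs\|N\| .
$$

Hence, for some $\gamma\in(0,1)$ and $\delta_1>0$ depending only on the parameters,

$$
U'+\Big(\frac2\tau+\frac\gamma s\Big)U+\frac{\delta_1}s\|N\|^2\le Cs .
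$$

Multiply by the integrating factor $s^{-\gamma}e^{-2s/\tau}$ and integrate. We have $U(0)\le Ct_0$, and the function $s^{1-\gamma}e^{-2s/\tau}$ is bounded and integrable on $(0,\infty)$. So, for every $t_1<\min\{t_0,T_{\max}\}$,

$$
\int_0^{t_1}s^{1-\gamma}e^{-2s/\tau}\int n^2\,G_{\nu s}(x-x_0)\,dx\,dt\le C .
$$

Given $t_1<T_{\max}$ and $r\le1$, choose $t_0=t_1+r^2$. On $Q_r(x_0,t_1)$ the weight is at least $r^{2-2\gamma-d}/C$. This proves (2.2), and boundedness follows from Lemma 2.2.

### 4.3 The special cases

**(a)** Let $\sigma=\tau^{1/4}\ge1$, $K=1/(4\sigma)$ and $\omega=3\sigma^4-1$. In the notation of Lemma 4.1,

$$
Y=1+\frac{3\sigma^4-1}{2\sigma}\ge\frac{3\sigma^3+1}2\ge2,\qquad\beta=\sigma(Y^2-1).
$$

So (1.3) is equivalent to

$$
\sigma<\frac{Y^{7/3}-Y}{Y^2-1}=\frac{Y^{1/3}}{1+(Y^{2/3}+Y^{4/3})^{-1}} .
$$

Put $\epsilon=1/(2Y)\le\frac14$. Since $Y^{2/3}+Y^{4/3}\ge2Y$, the cube of the right side is at least $Y/(1+\epsilon)^3$. Also $\sigma^3\le\frac23Y(1-\epsilon)$. It therefore suffices that $(1+\epsilon)^3(1-\epsilon)<\frac32$. This function increases on $[0,\frac14]$, and its value at $\frac14$ is $\frac{375}{256}<\frac32$.

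**(b)** For $d=4$, (1.3) reads $2K+K(4K-1)\omega>1$. This holds for $K=\frac25$ and $\omega=2\tau-1\ge1$.

**(c)** For $(d,\omega,K)=(5,\frac23,0.53)$, the two sides of (1.3) are $2.617\ldots$ and $2.608\ldots$. For $(d,\omega,K)=(6,\frac12,0.66)$, they are $2.327\ldots$ and $2.325$.

This completes the proof of Theorem 2. ∎

## 5. Dimension four: proof of Theorem 3

Let $d=4$, $\tau\ge1$ and $0<\gamma\le\frac14$. In this section $C_*$ denotes absolute constants. Constants $C$ may also depend on $\gamma$.

Fix $T<T_{\max}$ and define

$$
A^2=\sup_{x_0\in\mathbb R^4,\ t\le T,\ 0<r\le1}\ \frac{r^{-2\gamma}}{\tau r^2}\int_{t-\tau r^2}^{t}\int_{B_r(x_0)}n^2 .\tag{5.1}
$$

This is finite because $n$ is bounded up to time $T$. A bound on $A$ that is independent of $T$ implies (2.2).

**Step 1: the signal.** We claim that, for all $t\le T$, $x_0\in\mathbb R^4$ and $r>0$,

$$
\|\nabla c(t)\|_{L^2(B_r(x_0))}\le C_*A\,r^{1+\gamma}+Cr^2 .\tag{5.2}
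$$

For $r>\frac12$ this follows from Lemma 2.1. Let $r\le\frac12$. Put $\tilde n(y,s)=n(y,t-\tau s)$ and $P_\varrho=B_\varrho(x_0)\times(0,\varrho^2)$. By (5.1), $\|\tilde n\|_{L^2(P_\varrho)}\le A\varrho^{1+\gamma}$ for $\varrho\le1$. Split the source in (2.1) into three parts.

* The part in $P_{2r}$ contributes at most $\|\tilde n\|_{L^2(P_{2r})}\le C_*Ar^{1+\gamma}$ in $L^2(\mathbb R^4)$. This follows from Plancherel's theorem and $\int_0^\infty|\xi|^2e^{-2s|\xi|^2}ds=\frac12$.

* Consider a shell $P_{2\varrho}\setminus P_\varrho$ with $\varrho=2^jr\le\frac12$ and $j\ge1$. For $x\in B_r(x_0)$ we have $|\nabla G_s(x-y)|\le C_*\varrho^{-5}$ on it, so it contributes at most $C_*A\varrho^{\gamma-1}$ pointwise. The sum over the shells is at most $C_*Ar^{\gamma-1}$.

* On the remaining set, $|x-y|+\sqrt s\ge\frac14$. There the kernel is bounded and decays exponentially in $s+|x-y|$. By Lemma 2.1 this part contributes at most $C$ pointwise.

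The term containing $\nabla c_0$ is also bounded pointwise. Since $|B_r|^{1/2}=C_*r^2$, (5.2) follows.

**Step 2: the weight.** By Lemma 2.1, the quantity under the supremum in (5.1) is at most $C$ when $r\ge\tau^{-1/2}$. So fix $x_0$, $t_1\le T$ and $r$ with $h:=\tau r^2\le1$. For $t\le t_1$ put

$$
s=t_1+h-t,\qquad\rho=\frac{|x-x_0|^2}{4s},\qquad g(\rho)=(\rho+\tau^{-1})^{-2\gamma},\qquad\varphi=s^{-3/2}e^{-\rho}g(\rho).
$$

In dimension four,

$$
\varphi_t+\Delta\varphi=s^{-5/2}e^{-\rho}\Big[(\rho g''+2g')+\big(-\rho g'-\tfrac12g\big)\Big].
$$

Both expressions in parentheses are nonpositive, because $2\gamma\le\frac12$.

Test the equation for $n$ with $\varphi$ over $\max\{0,t_1-1\}<t<t_1$. On this interval $h\le s\le2$ and $\int\varphi\,dx\le C$. At its initial time $\int n\varphi\le C$, by Lemma 2.1 or by the boundedness of $n_0$. Young's inequality gives

$$
\iint n^2\varphi\le\frac{2\chi^2}{\mu^2}\iint|\nabla c|^2\,\frac{|\nabla\varphi|^2}{\varphi}+C.\tag{5.3}
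$$

Moreover,

$$
\frac{|\nabla\varphi|^2}{\varphi}\le C_*\,s^{-5/2}e^{-\rho}\Big(\rho+\frac{\gamma^2}{\rho}\Big)g(\rho).
$$

Decompose $\mathbb R^4$ into the shells $\rho_j/4<\rho\le\rho_j$, where $\rho_j=4^j$ and $j\in\mathbb Z$. Applying (5.2) on each shell gives

$$
\int|\nabla c|^2\frac{|\nabla\varphi|^2}{\varphi}\,dx\le C_*A^2s^{\gamma-3/2}\sum_je^{-\rho_j/4}(\rho_j^2+\gamma^2)\,\rho_j^\gamma g(\rho_j)+Cs^{-1/2}.
$$

We use two bounds:

$$
\rho^\gamma g(\rho)\le\rho^{-\gamma},\qquad\rho^\gamma g(\rho)\le\tau^\gamma\min\{\tau\rho,(\tau\rho)^{-1}\}^\gamma .
$$

By the first, the terms containing $\rho_j^2$ sum to at most $C_*$. By the second, the terms containing $\gamma^2$ sum to at most $C_*\gamma\tau^\gamma$. Integrating over $s\in(h,2)$, we obtain from (5.3)

$$
\iint n^2\varphi\le C_*\frac{\chi^2}{\mu^2}\,A^2\,h^{\gamma-1/2}\,(1+\gamma\tau^\gamma)+C.\tag{5.4}
$$

**Step 3: absorption.** On $B_r(x_0)\times(t_1-h,t_1)$ we have $h\le s\le2h$ and $\rho\le1/(4\tau)$. Hence $\varphi\ge h^{-3/2}\tau^{2\gamma}/C_*$ there. Since $h^\gamma=\tau^\gamma r^{2\gamma}$ and $h^{1/2}\le Cr^{2\gamma}$, (5.4) yields

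$$
\frac{r^{-2\gamma}}{h}\int_{t_1-h}^{t_1}\int_{B_r(x_0)}n^2\le C_*\frac{\chi^2}{\mu^2}\,(\tau^{-\gamma}+\gamma)\,A^2+C .
$$

Taking the supremum and using $\mu\ge\varepsilon\chi$, we find

$$
A^2\le C_*\varepsilon^{-2}(\tau^{-\gamma}+\gamma)\,A^2+C .
$$

Choose $\gamma$ with $C_*\varepsilon^{-2}\gamma\le\frac14$. Then choose $\tau_0\ge1$ with $C_*\varepsilon^{-2}\tau_0^{-\gamma}\le\frac14$. Both choices depend only on $\varepsilon$. For $\tau\ge\tau_0$ we get $A\le C$, independently of $T$. Thus (2.2) holds, and Lemma 2.2 proves Theorem 3. ∎
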